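\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,width=16cm,top=3cm,bottom=3cm]{geometry}
\usepackage{enumitem}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ass}{Assumption}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Ht}{\mathcal H^2}
\newcommand{\Hi}{\mathcal H^\infty}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
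\newcommand{\sS}{\mathsf S}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ini}{\mathrm{ini}}
\newcommand{\angl}[2]{\langle #1,#2\rangle}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\title[A dimension-free fundamental lemma for noisy data]
{A Dimension-Free Fundamental Lemma for Noisy Data: Optimal Rate and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a version of Willems' fundamental lemma for a single noisy, sampled
input--output record of an infinite-dimensional linear system. Under a random
binary input, an explicit linear combination of the $N$ recorded windows
reproduces any sampled trajectory from rest with error $O(N^{-1/2})$. For
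contraction semigroups the constant is explicit and involves no order, damping,
controllability or observability. For general semigroups the rate holds when the
transfer function is of bounded type, and a minimax lower bound shows that
neither the rate nor this condition can be improved. The error can be certified
from the record alone. As applications we obtain convergent data-driven
regulators for wave, parabolic and delay equations that are not exactly
observable.
\end{abstract}

\maketitle

\section{Introduction}

Willems' fundamental lemma \cite{WRMD} expresses every trajectory of a
controllable linear system as a linear combination of windows of one recorded
trajectory. The record must be exact, and the order of excitation must exceed
the window length by the dimension of the state. Quantitative versions
\cite{Ber,CWLD} tolerate noise, with constants that depend on this dimension and
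on a measure of controllability. They therefore give no information on partial
or delay differential equations, that is, on systems
\begin{equation}\label{eq:system}
  \dot x(t)=Ax(t)+Bu(t),\qquad y(t)=Cx(t),\qquad x(0)=x_0,
\end{equation}
in which $A$ generates a strongly continuous semigroup $S$ on a Hilbert space
$X$, the input and output take values in Hilbert spaces $U$ and $Y$, and $B$,
$C$ may be unbounded.

For such systems, L\'opez-Montero \cite{LM} recently proved a fundamental lemma
for exact data. He identifies the closed span of the recorded windows with the
closure of the behavior, constructs suitable inputs when $S$ is analytic, and
derives an input--output regulator when $(A,C)$ is exactly observable. These are
density statements. Since the data Gramian is compact, they come with no error
bound. The problems left open in \cite[Sec.~8]{LM} include the stability and
convergence of the resulting schemes, weaker observability hypotheses, and
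informativity conditions that can be checked on input--output data. They lead to
the question studied here: \emph{which infinite-dimensional systems can be
learned from one noisy record, and at what rate?}

If the plant could be returned to rest $N$ times, averaging would recover its
response with error $N^{-1/2}$. In a single record, each window starts from the
state left by all earlier inputs and disturbances. Without damping this state
grows, and ordinary least squares is inconsistent already in finite dimensions
\cite{SBR}. We show that the rate $N^{-1/2}$ is nevertheless attained, by one
procedure, for a class of systems that contains the following three.

\begin{ex}[Undamped wave equation]\label{ex:wave}
On a smooth bounded domain $\Omega\subset\R^d$, let
$\partial_{tt}\psi=\Delta\psi$ with $\psi=u$ on $\partial\Omega$, and let the
output consist of finitely many weighted integrals of $\psi$. The semigroup is
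unitary on $X=L^2(\Omega)\times H^{-1}(\Omega)$, so no disturbance is ever
forgotten. We impose no geometric condition on actuators or sensors.
\end{ex}

\begin{ex}[Reaction--diffusion equation]\label{ex:heat}
On the same domain, let $\partial_tx=\Delta x+ax$ with $a\in L^\infty(\Omega)$,
with Neumann boundary control and outputs of the same kind. Here
$X=L^2(\Omega)$, and the system may have unstable modes, in unknown number.
\end{ex}

\begin{ex}[Retarded delay equation]\label{ex:delay}
Let $\dot x(t)=A_0x(t)+A_1x(t-1)+B_0u(t)$ and $y(t)=C_0x(t)+C_1x(t-1)$, with
arbitrary matrices and state space $\R^n\times L^2(-1,0;\R^n)$.
\end{ex}

\paragraph{Contributions.}
\begin{enumerate}
\item \emph{A fundamental lemma with noise.} Let $Mv$ be the sampled trajectory
from rest with input coefficients $v$. We construct from the data a linear
combination $\widehat Mv$ of the $N$ noisy windows such that, for every
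contraction semigroup,
\[
  \EE\|\widehat Mv-Mv\|\le 28\,\kappa\,|v|\,N^{-1/2}.
\]
Here $\kappa$ is an explicit bound for the gains over one window, the noise and
the initial state, and it is the only tuning information used. The same rate
holds whenever the transfer function is a quotient of bounded analytic
functions, as in all three examples (Theorem~\ref{thm:main}).

\item \emph{Optimality.} No input and no estimator improves the rate. In a local
minimax sense, the rate is attainable if and only if the transfer function is
such a quotient (Theorem~\ref{thm:necessity}).

\item \emph{Informativity from input--output data.} One number computed from the
record bounds the error with high probability, for every system and every
disturbance independent of the input (Theorem~\ref{thm:test}).

\item \emph{Data-driven linear--quadratic regulator (LQR).} For a class that
includes all contraction semigroups, the data asymptotically reproduce the
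Kalman predictor and the optimal cost over the next window, with no
controllability or observability hypothesis (Theorem~\ref{thm:kalman}). We also
give a convergent scheme for the continuous-time problem of \cite{LM} that does
not need exact observability (Theorem~\ref{thm:lqr}).
\end{enumerate}

Finite-sample bounds are classical for stable systems \cite{Gol,OO}. The closest
earlier work is that of Simchowitz, Boczar and Recht \cite{SBR}, from which we
take the idea of subtracting a fitted prediction before correlating with the
input. They treat marginally stable systems of finite order. Their bound grows
with the length of the prediction filter, and it requires either a quantitative
observability condition or a factor exponential in the ``phase rank'', which for
an undamped system is the number of distinct eigenvalues of the transition
operator over one window. Bakshi, Liu, Moitra and Yau \cite{BLMY} obtain bounds
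polynomial in the dimension and in the conditioning of the observability and
controllability matrices. Unstable, partially observed systems of finite order
have been treated with resets \cite{ZL} or in closed loop \cite{AJA}. Learning
of the Kalman predictor is studied for finite order in \cite{Ghai,TP}, and the
dimension-free prediction bounds of \cite{HSZ,MH} require a spectrum on or near
the real axis.

Our proof uses a filter as long as the record itself, which is possible because
of a deterministic inequality for online least squares
(Lemma~\ref{lem:residual}). The characteristic polynomial, which underlies the
finite-dimensional theory, is replaced by a perturbation determinant
(Lemma~\ref{lem:contraction}). Section~\ref{sec:setting} describes the
experiment and the class of systems. Section~\ref{sec:informativity} contains
the inequality and the informativity test, Section~\ref{sec:fl} the fundamental
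lemma and its converse, and Section~\ref{sec:lqr} the regulators. All proofs are
in Appendix~\ref{app:proofs}.

\paragraph{Notation.}
Hilbert spaces are real and separable, and are complexified when a complex
variable appears. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_\HS$ for
the Hilbert--Schmidt norm and ${}^\star$ for adjoints. For a power series
$K(z)=\sum_{k\ge0}K_kz^k$ with scalar or operator coefficients,
$\|K\|_{\Ht}^2:=\sum_k\|K_k\|_\HS^2$ and
$\|K\|_{\Hi}:=\sup_{|z|<1}\|K(z)\|_\HS$, the latter being infinite if $K$ does
not converge in the unit disc. Sequences $(w_j)_{j\ge1}$ are extended by zero to
$j\le0$, and $(K*w)_j:=\sum_{k\ge0}K_kw_{j-k}$. A \emph{filter} is a real scalar
power series $q$ with $q(0)=1$.

\section{Setting and standing assumptions}\label{sec:setting}

\begin{ass}\label{ass:wp}
The system \eqref{eq:system} is well posed. That is, it is causal and time
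invariant, and for each $t>0$ one has $x(t)=S(t)x_0+L_tu$ and
$y|_{(0,t)}=\cO_tx_0+\cF_tu$ with bounded operators $L_t:L^2(0,t;U)\to X$,
$\cO_t:X\to L^2(0,t;Y)$ and $\cF_t:L^2(0,t;U)\to L^2(0,t;Y)$.
\end{ass}

This holds for the Pritchard--Salamon systems of \cite[Lem.~2.1]{LM} and for the
three examples; see \cite{TW} for boundary control.

\subsection{The experiment}

Fix a window length $T>0$, an injective linear map $\Phi:\R^m\to L^2(0,T;U)$
that shapes the input, and a bounded linear map $\Psi:L^2(0,T;Y)\to\R^p$ that
samples the output. On the $j$th window $((j-1)T,jT)$, $j=1,\dots,N$, we apply
the input $\Phi u_j$, where the $u_j$ are independent and uniform on
$\{-1,1\}^m$. If $\Phi$ is a zero-order hold, this is a random binary signal.
The state $x_j$ at time $jT$ and the measurement $y_j$ on the $j$th window obey
\begin{equation}\label{eq:sampled}
  x_j=\sS x_{j-1}+\sB u_j+\xi_j,\qquad y_j=\sC x_{j-1}+Fu_j+\zeta_j,
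\end{equation}
where $\sS:=S(T)$, $\sB:=L_T\Phi$, $\sC:=\Psi\cO_T$ and $F:=\Psi\cF_T\Phi$. The
terms $\xi_j$ and $\zeta_j$ collect the effect of process and sensor noise
during the window.

\begin{ass}\label{ass:noise}
The pairs $(\xi_j,\zeta_j)\in X\times\R^p$ are independent, identically
distributed, centered and square integrable, and $\EE\|x_0\|^2<\infty$. The
initial state, the noise and the signs $(u_j)$ are mutually independent.
\end{ass}

Both assumptions are in force throughout. The operators $A,B,C$, the initial
state and the law of the noise are unknown. The \emph{record} consists of the
windows $w_1,\dots,w_N$, and the object to be recovered is the operator $M$,
where
\[
  w_j:=(\Phi u_j,y_j)\in H:=\im\Phi\times\R^p,\qquad
  Mv:=(\Phi v,Fv)\in H\quad(v\in\R^m).
\]
Thus $\im M$ is the sampled behavior from rest. For $T_c<T$, the restrictions to
$(T_c,T)$ of the trajectories from rest are the trajectories issued from states
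reachable in time $T_c$. This is how nonzero initial states will be handled in
Section~\ref{subsec:lqr-io}.

\subsection{Systems of bounded type}

Let $\sE:=(\EE\,\xi_1\otimes\xi_1)^{1/2}$ and
$\sE_0:=(\EE\,x_0\otimes x_0)^{1/2}$. These operators are Hilbert--Schmidt. The
influence of past inputs, past noise and the initial state on the output is
described by the transfer function
\[
  \sG(z):=\sC(I-z\sS)^{-1}\,[\,\sB\ \ \sE\ \ \sE_0\,],
\]
regarded as a power series at $z=0$.

\begin{defn}[Bounded type]\label{def:type}
A power series $K$ is of \emph{bounded type} if there is a filter $q\in\Hi$ with
$qK\in\Hi$. It is of \emph{Smirnov type} if, for every $\eps>0$, such a filter
exists with $\|q\|_{\Hi}\le1+\eps$.
\end{defn}

In finite dimensions one can take $q(z)=\det(I-z\sS)$, whose norm may be
exponential in the dimension even when $\sS$ is orthogonal. For contractions
there is a filter whose size does not depend on the dimension.

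\begin{lem}\label{lem:contraction}
Suppose that $\|\sS\|\le1$. Let $\sD$ be a Hilbert--Schmidt operator into $X$
with $\gamma:=\|\sC\|_\HS\|\sD\|_\HS>0$. For every $t>0$ there is a filter
$q\in\Hi$ such that
\[
  |q(z)|^2\Bigl(1+\frac{t^2}{16\gamma^2}\,
     \|\sC(I-z\sS)^{-1}\sD\|_\HS^2\Bigr)\le\e^{t},\qquad|z|<1 .
\]
\end{lem}

\begin{prop}\label{prop:type}
Suppose that $X=X_1\oplus X_2$ with closed $\sS$-invariant subspaces, where
$\dim X_1<\infty$ and $\sS|_{X_2}$ is a contraction for an equivalent Hilbert
norm. There is a constant $c$, depending only on $\sS$, such that for every
$\sC$ and every Hilbert--Schmidt $\sD$ some filter satisfies
\[
  \|q\|_{\Hi}\le c,\qquad
  \|q\,\sC(I-z\sS)^{-1}\sD\|_{\Hi}\le c\,\|\sC\|_\HS\|\sD\|_\HS .
\]
In particular $\sG$ is of bounded type. If the spectral radius of $\sS$ is at
most one, then $\sG$ is of Smirnov type.
\end{prop}

Both statements are proved in Appendix~\ref{app:type}. The determinant estimate
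behind the lemma is borrowed from trace-class scattering theory
\cite[Ch.~6]{Yaf}.

Example~\ref{ex:wave} satisfies the hypothesis with $X_1=\{0\}$, as does every
system whose energy does not increase in the absence of input. In
Examples~\ref{ex:heat} and~\ref{ex:delay} a power of $\sS$ is compact. A Riesz
projection then splits off a finite-dimensional $X_1$ such that $\sS|_{X_2}$ has
spectral radius less than one, and $\sS|_{X_2}$ is a contraction for the norm
$(\sum_{k\ge0}\|\sS^kx\|^2)^{1/2}$.

\section{Informativity of noisy data}\label{sec:informativity}

A recorded window differs from a trajectory from rest by the noise and by the
free response of its initial state. We remove the free response, as far as
possible, by subtracting a combination of the earlier windows.

\subsection{Residuals of a record}

\begin{defn}[Residuals]\label{def:residual}
Let $w_1,\dots,w_N\in H$ and $\lambda>0$. The \emph{residuals} are
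\[
  r_j:=w_j-\sum_{i=1}^N\theta^{(j)}_iw_{j-i},\qquad
  \theta^{(j)}:=\argmin_{\theta\in\R^N}\
    \sum_{k<j}\Bigl\|w_k-\sum_{i=1}^N\theta_iw_{k-i}\Bigr\|^2+\lambda|\theta|^2 .
\]
\end{defn}

This regression has as many unknowns as there are windows, so one cannot expect
$\theta^{(j)}$ to converge. Even so, the residuals are controlled by those of
the best filter chosen in hindsight.

\begin{lem}[Residual inequality]\label{lem:residual}
For all $w_1,\dots,w_N\in H$, all $\lambda>0$ and every filter $q\in\Ht$,
\begin{equation}\label{eq:residual}
  \Bigl(2\lambda\sum_{j=1}^N\|r_j\|^2\Bigr)^{1/2}
  \le\lambda\|q\|_{\Ht}^2+\sum_{j=1}^N\|(q*w)_j\|^2 .
\end{equation}
\end{lem}

The usual regret bounds for online least squares contain the number of
regressors and the size of the data. Neither appears in \eqref{eq:residual}, and
the $w_j$ may grow exponentially. The proof, in Appendix~\ref{app:residual},
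uses a shift identity for Gram determinants that is familiar from fast
least-squares algorithms \cite{CK}.

\subsection{A test on input--output data}

We now correlate the residuals with the signs.

\begin{defn}[Synthesis and informativity]\label{def:informative}
The \emph{synthesis operator} of the record is
\begin{equation}\label{eq:synthesis}
  \widehat M:\R^m\to H,\qquad
  \widehat Mv:=\frac1N\sum_{j=1}^N\angl{u_j}{v}\,r_j ,
\end{equation}
and $\widehat F$ denotes its output component. The record is \emph{informative
at level} $\varrho>0$ if $\frac1N\sum_j\|r_j\|^2\le\varrho^2$.
\end{defn}

As in Willems' lemma, $\widehat Mv$ is a linear combination $\sum_jg_jw_j$ of
the recorded windows, with scalar weights computed from the data.

\begin{thm}[Informativity test]\label{thm:test}
Fix $\lambda,\varrho>0$ and $\delta\in(0,1)$, and let $N\ge8\log(2m/\delta)$.
With probability at least $1-\delta$ the following holds: if the record is
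informative at level $\varrho$, then the columns of $\widehat M$ and $M$ satisfy
\[
  \max_{1\le i\le m}\|\widehat M_i-M_i\|
  \le4\varrho\,\sqrt{\frac{2\log(2m/\delta)}{N}} .
\]
This remains true for arbitrary initial states and disturbances, provided that
they are jointly independent of the signs.
\end{thm}

See Appendix~\ref{app:test} for the proof. The test uses no prior knowledge of
the system. It remains to determine for which systems it is passed.

\section{Willems' fundamental lemma with noise}\label{sec:fl}

From now on the regularization is proportional to the length of the record:
$\lambda=\ell N$ with $\ell>0$.

\subsection{The dimension-free bound}

The right-hand side of \eqref{eq:residual} leads to the quantity
\[
  \Pi_N(\ell):=\inf_{q}\Bigl\{\ell\|q\|_{\Ht}^2
     +\frac1N\sum_{j=1}^N\EE\|(q*w)_j\|^2\Bigr\},
\]
where $q$ ranges over deterministic filters. These filters enter only the
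analysis.

\begin{thm}[Fundamental lemma with noise]\label{thm:main}
Let $N\ge1$ and $\ell>0$.
\begin{enumerate}
\item\label{it:oracle} For every matrix $V$ with $m$ rows,
\[
  \EE\|(\widehat M-M)V\|_\HS\le\frac{5\,\Pi_N(\ell)}{\sqrt{\ell N}}\,\|V\|_\HS .
\]
The record is informative at level $\varrho$ with probability at least
$1-\Pi_N(\ell)/(\varrho\sqrt{2\ell})$.

\item\label{it:type} If $\sG$ is of bounded type, then
$\sup_N\Pi_N(\ell)<\infty$. Hence $\EE\|\widehat M-M\|_\HS=O(N^{-1/2})$ for
every fixed $\ell$.

\item\label{it:contraction} If $\|S(T)\|\le1$, then
$\Pi_N(\ell)\le\e\,(\ell+\kappa^2)$ for every $\kappa>0$ with
\[
  \kappa^2\ge\|M\|_\HS^2+\EE|\zeta_1|^2+16\,\|\sC\|_\HS^2
   \Bigl(\|\sB\|_\HS^2+\EE\|\xi_1\|^2+\frac{\EE\|x_0\|^2}{N}\Bigr).
\]
In particular, the choice $\ell=\kappa^2$ gives
\begin{equation}\label{eq:main}
  \EE\|\widehat Mv-Mv\|\le\frac{28\,\kappa\,|v|}{\sqrt N},\qquad v\in\R^m .
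\end{equation}
\end{enumerate}
\end{thm}

Appendix~\ref{app:main} contains the proof.

\begin{rmk}
The proof uses only the recursion \eqref{eq:sampled}. It therefore applies to
discrete-time systems, once $L$ steps are grouped into a window, and $F$ is then
the Toeplitz matrix of the first $L$ Markov parameters. For transition matrices
of norm at most one, \eqref{eq:main} is uniform in the dimension and in the
position of the eigenvalues. To our knowledge this is new even in finite
dimensions. It is consistent with the lower bounds of \cite{BLMY}, which concern
the recovery of a state-space realization.
\end{rmk}

\subsection{Necessity of bounded type}

For the converse we take the basic noise model in which independent standard
Gaussian vectors $d_j\in\R^m$ and $d_j'\in\R^p$ disturb the actuators and the
sensors. With
\[
  G(z):=F+z\,\sC(I-z\sS)^{-1}\sB ,
\]
the noise in the output is $\nu_j=d_j'+\sum_{k=1-n}^{j}G_{j-k}d_k$. Here
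$n\ge0$ is the number of windows during which the disturbance has acted, from
rest, before the record begins.

A rate of estimation is meaningful only uniformly over a set of plants. Let
$\mathcal D_n$ be the set of power series of the form
\[
  \Delta=z^{-n}(Ga+b),\qquad
  \Bigl\|\begin{bmatrix}a\\ b\end{bmatrix}\Bigr\|_{\Hi}\le1,
\]
where $a$ and $b$ are real matrix power series such that $Ga+b$ vanishes to
order $n$ at the origin. For instance, if $a$ is a polynomial of degree at most
$n$, then passing from $G$ to $G+\Delta$ moves $\sB$ in reachable directions and
adds a stable system in parallel. We observe $y=(G+\Delta)*u+\nu$ on $N$ windows
and define the minimax risk
\[
  \mathcal R_{n,N}:=\inf\ \sup_{\Delta\in\mathcal D_n}
     \EE\|\widetilde F-F-\Delta(0)\|_\HS .
\]
The infimum is over all estimators $\widetilde F$ and all inputs
$u_j\in[-1,1]^m$. The inputs may be randomized and may depend on
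$y_1,\dots,y_{j-1}$, and both inputs and estimators may use $G$ and $n$.

\begin{thm}[Optimality]\label{thm:necessity}
There are numbers $\sigma_n\ge1$, depending only on $G$ and $n$, such that
\begin{equation}\label{eq:lower}
  \mathcal R_{n,N}\ge\frac{\sigma_n}{4\sqrt N}\qquad(n\ge0,\ N\ge1).
\end{equation}
Moreover, the following are equivalent:
\begin{enumerate}
\item\label{it:n-type} $G$ is of bounded type;
\item\label{it:n-ours} with random signs and any fixed $\ell$, the estimator
\eqref{eq:synthesis} satisfies
\[
  \sup_n\ \limsup_{N\to\infty}\ \sqrt N\sup_{\Delta\in\mathcal D_n}
     \EE\|\widehat F-F-\Delta(0)\|_\HS<\infty;
\]
\item\label{it:n-any}
$\sup_n\liminf_{N\to\infty}\sqrt N\,\mathcal R_{n,N}<\infty$.
\end{enumerate}
\end{thm}

The proof, in Appendix~\ref{app:necessity}, shows that the obstruction is local.
The bound \eqref{eq:lower} already holds for the two plants $G$ and
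$G+N^{-1/2}\Delta$, with one $\Delta\in\mathcal D_n$ that does not depend on
$N$.

\begin{rmk}\label{rmk:realization}
The theorem is stated for sampled models. If $U=\R^m$, $Y=\R^p$, $\Phi v$ is the
constant function $v$, and $\Psi y=\int_0^Ty$, then every $\Delta$ is also the
sampled transfer function of a continuous-time system. Indeed, choose
$\psi\in C_c^\infty(0,T)$ with $\int t\psi(t)\dd t=0$ and
$\int(T-t)\psi(t)\dd t=1$, and take the impulse response
$\sum_k\Delta_k\psi(\cdot-kT)$.
\end{rmk}

By Example~\ref{ex:wave}, analyticity of the semigroup is not necessary for the
rate $N^{-1/2}$. It is not sufficient either.

\begin{ex}\label{ex:halfline}
On the half-line $s>0$ with a Neumann condition, consider
$\partial_tx=\partial_{ss}x+x+bu$ and $y=\angl bx_{L^2}$, where $b$ is the
indicator function of $(0,1)$. The semigroup is analytic and the system is
approximately controllable, so exact data can be made window informative by
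\cite[Thm.~3.17]{LM}. However, with $\Phi$ and $\Psi$ as in
Remark~\ref{rmk:realization}, $G$ is not of bounded type. Both claims are checked
in Appendix~\ref{app:halfline}.
\end{ex}

\section{Data-driven LQR}\label{sec:lqr}

Besides the response from rest, a regulator needs the free response of the
current state. We treat two cases. In the first, regulation begins when the
probing stops. In the second, it begins from a new state that is known through a
short input--output window.

\subsection{Regulation from the current state}

Let $\pi_j:=\EE[y_j\mid x_0,w_1,\dots,w_{j-1}]$. For Gaussian noise this is the
Kalman prediction of the free response, computed with knowledge of the model,
the noise law and the initial state. If the probing input on window $j$ is
replaced by $\Phi v$, the conditional expected cost is
\[
  J_j(v):=\EE\bigl[\,|\sC x_{j-1}+Fv+\zeta_j|^2\bigm|x_0,w_1,\dots,w_{j-1}\bigr]
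          +\angl v{Rv},
\]
where $R$ is a positive definite matrix.

As in data-enabled predictive control \cite{CLD}, we predict by matching the past
of window $j$ with a combination of the pasts of earlier windows. We match the
entire past, with weights $\omega_k:=1$ for $k\le\sqrt N$ and
$\omega_k:=1/(\ell N)$ otherwise:
\begin{equation}\label{eq:predictor}
  \widehat\pi_j:=\sum_{i=1}^{j-1}g_iy_i,\qquad
  g:=\argmin_{g\in\R^{j-1}}\ \sum_{k\ge1}\omega_k
     \Bigl\|w_{j-k}-\sum_{i=1}^{j-1}g_iw_{i-k}\Bigr\|^2+|g|^2 .
\end{equation}
For $j\ge2$, let $\widehat F^{(j)}$ be the estimator of Section~\ref{sec:fl} for
the record $w_1,\dots,w_{j-1}$, and let $\widehat v_j$ minimize
$|\widehat\pi_j+\widehat F^{(j)}v|^2+\angl v{Rv}$.

\begin{thm}[Data-driven LQR from the current state]\label{thm:kalman}
Suppose that $\sG$ is of Smirnov type, as is the case when $\|S(T)\|\le1$. Let
$(\xi_1,\zeta_1)$ be Gaussian, and let the conditional covariance of $\zeta_1$
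given $\xi_1$ be positive definite. Then
\begin{equation}\label{eq:kalman}
  \lim_{\ell\to\infty}\limsup_{N\to\infty}\frac1N\sum_{j=1}^N
     \EE\min\{1,|\widehat\pi_j-\pi_j|^2\}=0,
\end{equation}
and, for every $\eps>0$,
\begin{equation}\label{eq:ratio}
  \lim_{\ell\to\infty}\limsup_{N\to\infty}\frac1N\sum_{j=2}^N
     \PP\bigl(J_j(\widehat v_j)>(1+\eps)\min_vJ_j(v)\bigr)=0 .
\end{equation}
\end{thm}

See Appendix~\ref{app:kalman} for the proof. Thus, for large $\ell$ and at most
times of a long record, knowing the model would reduce the cost by only a small
fraction.

\subsection{The input--output regulator}\label{subsec:lqr-io}

We now turn to the continuous-time problem of \cite[Sec.~6.3]{LM}. A window
$(u_\ini,y_\ini)$ of length $T_0$ is generated by an unknown state $x_\ini$. Over
the following $T_1$ units of time one minimizes
\[
  J(u):=\int_0^{T_1}\bigl(\|y(t)\|^2+\angl{u(t)}{Ru(t)}\bigr)\dd t
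\]
along \eqref{eq:system}, with $R$ self-adjoint and coercive. Let $u^{\rm opt}$ be
the minimizer. We assume that $U$ and $Y$ are finite-dimensional and that $\cF_T$
is compact. Compactness is then automatic in the setting of \cite{LM}, where
$\cF_T$ is bounded from $L^2$ to $C([0,T];Y)$ and hence Hilbert--Schmidt.

Choose $T_c>0$, set $T:=T_c+T_0+T_1$, and divide $(0,T)$ into steps of length
$h$. Let $\Phi$ be the zero-order hold, so that $\Phi^\star\Phi=hI$, and let
$\Psi$ give the coefficients in an orthonormal basis of step functions. With
$P_h$ the orthogonal projection onto step functions, put
\[
  \widehat\cF:=h^{-1}\Psi^\star\widehat F\Phi^\star,\qquad
  \delta_h:=\|\cF_T-P_h\cF_TP_h\| .
\]
By compactness, $\delta_h\to0$ as $h\to0$. We label by $c$, $0$, $1$ the three
consecutive subintervals of lengths $T_c$, $T_0$, $T_1$, and write $\cF^{ab}$ and
$\widehat\cF^{ab}$ for the corresponding blocks of $\cF_T$ and $\widehat\cF$.
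Given $\eta>0$ and a measurement $\widetilde y_\ini$ with
$\|\widetilde y_\ini-y_\ini\|_{L^2}\le\eta$, the regulator first explains the
window by a fictitious earlier input and then optimizes:
\begin{align*}
  \widehat v&:=\argmin_v\
    \|\widehat\cF^{0c}v+\widehat\cF^{00}u_\ini-\widetilde y_\ini\|^2
    +\eta^2\|v\|^2,\\
  \widehat u&:=\argmin_u\
    \|\widehat\cF^{1c}\widehat v+\widehat\cF^{10}u_\ini+\widehat\cF^{11}u\|^2
    +\angl u{Ru}.
\end{align*}

\begin{thm}[Data-driven LQR, input--output]\label{thm:lqr}
Suppose that $S(T)$ satisfies the hypothesis of Proposition~\ref{prop:type}, that
the laws of $x_0$ and $\xi_1$ do not depend on $h$, and that
$\EE|\zeta_1|^2=O(1/h)$, which allows white sensor noise. Take $\ell=1/h$, and
let $h\to0$ and $\eta\to0$ as $N\to\infty$ in such a way that
$\delta_h+(Nh^3)^{-1/2}=O(\eta)$. Then $\widehat u\to u^{\rm opt}$ in
$L^2(0,T_1;U)$, in probability, in each of the following cases:
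\begin{enumerate}
\item\label{it:lqr-a} $x_\ini\in\im L_{T_c}$ and
$\ker\cO_{T_0}\subseteq\ker\cO_{T_0+T_1}$;
\item\label{it:lqr-b} $x_\ini\in\overline{\im L_{T_c}}$ and, for some $K$,
\begin{equation}\label{eq:lag}
  \|\cO_{T_1}S(T_0)x\|\le K\|\cO_{T_0}x\|,\qquad x\in X .
\end{equation}
\end{enumerate}
If $x_\ini\in\im L_{T_c}$ and \eqref{eq:lag} holds, then
$\|\widehat u-u^{\rm opt}\|=O(\eta)$ and $J(\widehat u)-J(u^{\rm opt})=O(\eta^2)$
in probability.
\end{thm}

Appendix~\ref{app:lqr} contains the proof. The kernel condition in
\ref{it:lqr-a} says only that the window determines the future output, and it
follows from approximate observability. Case \ref{it:lqr-b} covers every initial
state of the heat and wave equations in \cite[Ex.~1.1 and~1.2]{LM}, neither of
which is exactly observable. For the heat equation, \eqref{eq:lag} is the
classical estimate for Dirichlet series with quadratically growing exponents
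\cite{FR}. For the wave equation it follows from periodicity, and we take $T_0$
and $T_c$ at least one period. If the impulse response has bounded variation on
$[0,T]$, then $\cF_T$ and $\cF_T^\star$ are bounded from $L^2$ to $H^1$. In that
case $\delta_h=O(h)$, and one may take $h$ and $\eta$ of order $N^{-1/5}$.

\section{Conclusions and open problems}\label{sec:conclusions}

One noisy record determines the sampled behavior from rest at the same rate as
repeated experiments. What makes this possible is bounded type of the transfer
function, and for contraction semigroups the constant does not depend on the
dimension or on the damping. The accuracy can be read off the record, and the
recovered behavior yields convergent regulators without exact observability.

We have not optimized the dependence on $m$ and $p$, nor the exponent $1/5$ for
the continuous-time regulator. Theorem~\ref{thm:kalman} is asymptotic and
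concerns one window at a time, and the corresponding infinite-horizon problem in
closed loop is not treated here. Finally, Theorem~\ref{thm:necessity} excludes a
uniform rate $N^{-1/2}$ outside the bounded type class, but it does not determine
which slower rates are possible there.

\appendix
\section{Proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:contraction} and
Proposition~\ref{prop:type} (systems of bounded type)}\label{app:type}

For $|z|<1$ put
\[
  \Theta(z):=W^\star(I-z\sS)^{-1}W,\qquad
  W:=\frac{\sqrt t}2\Bigl[\frac{\sC^\star}{\|\sC\|_\HS}\ \
       \frac{\sD}{\|\sD\|_\HS}\Bigr].
\]
The function $\Theta$ is holomorphic with trace-class values, and
$\tr\Theta(0)=\|W\|_\HS^2=t/2$. Since $\|z\sS\|<1$, the operator $I-z\sS$ has
nonnegative real part. So does its inverse, and hence $\Theta+\Theta^\star\ge0$.
Every nonnegative trace-class operator $P$ satisfies
$1+\tr P\le\det(I+P)\le\e^{\tr P}$. Therefore
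\[
  |\det(I+\Theta)|^2=\det(I+\Theta+\Theta^\star+\Theta^\star\Theta)
   \ge1+\|\Theta\|_\HS^2,\qquad \det(I+\Theta(0))\le\e^{t/2}.
\]
The function $q(z):=\det(I+\Theta(0))/\det(I+\Theta(z))$ is thus holomorphic in
the disc and real for real $z$, with $q(0)=1$ and
$|q|^2(1+\|\Theta\|_\HS^2)\le\e^t$. One block of $\Theta$ equals
$\frac t{4\gamma}\sC(I-z\sS)^{-1}\sD$, which proves the lemma.

For the proposition, let $P_1,P_2$ be the projections of the splitting and let
$\sS_i:=\sS|_{X_i}$, so that
$\sC(I-z\sS)^{-1}\sD=\sum_{i=1}^2\sC(I-z\sS_i)^{-1}P_i\sD$. With
$\chi(z):=\det(I-z\sS_1)$, the function $\chi(z)(I-z\sS_1)^{-1}$ is a polynomial.
Let $q_t$ be the filter that the lemma, applied in the contraction norm of $X_2$,
gives for the second summand; take $q_t=1$ if that summand vanishes. Then
$q:=\chi q_t$ with $t=1$ satisfies the two bounds.

If the spectral radius is at most one, then $\chi(z)=\prod_i(1-\mu_iz)$ with
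$|\mu_i|\le1$. In this case take $q(z):=q_t(z)\chi(z)/\chi(rz)$ with $0<r<1$.
Since $|1-s|/|1-rs|\le2/(1+r)$ for $|s|\le1$, we have
$\|q\|_{\Hi}\le\e^{t/2}(2/(1+r))^{\dim X_1}$, and this tends to $1$ as $t\to0$
and $r\to1$. \qed

\subsection{Proof of Lemma~\ref{lem:residual} (residual inequality)}
\label{app:residual}

For $0\le n\le N$ let
\begin{equation}\label{eq:alpha}
  \alpha_n:=\min_q\Bigl\{\lambda\|q\|_{\Ht}^2
     +\sum_{j=1}^n\|(q*w)_j\|^2\Bigr\},
\end{equation}
the minimum being over filters. It suffices to consider
$q=1-\sum_{i=1}^N\theta_iz^i$, and the minimizer for $n=j-1$ is $\theta^{(j)}$.
Clearly $\lambda=\alpha_0\le\alpha_1\le\dots\le\alpha_N$. Define
$Z_j:\R^N\to H$ by $Z_j\theta:=\sum_i\theta_iw_{j-i}$, and set
$\Gamma_n:=\lambda I+\sum_{j\le n}Z_j^\star Z_j$.

\emph{Step 1: the increments.} As a function of $\theta$, the objective defining
$\alpha_{n-1}$ equals $\alpha_{n-1}+\angl\vartheta{\Gamma_{n-1}\vartheta}$, where
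$\vartheta:=\theta-\theta^{(n)}$. Hence
\[
  \alpha_n-\alpha_{n-1}
  =\min_\vartheta\bigl\{\angl\vartheta{\Gamma_{n-1}\vartheta}
       +\|r_n-Z_n\vartheta\|^2\bigr\}
  =\angl{r_n}{(I+Z_n\Gamma_{n-1}^{-1}Z_n^\star)^{-1}r_n}.
\]
All eigenvalues of $I+Z_n\Gamma_{n-1}^{-1}Z_n^\star$ are at least one. Its norm
is therefore at most its determinant, which is
$\det\Gamma_n/\det\Gamma_{n-1}$. This gives
\begin{equation}\label{eq:increment}
  \|r_n\|^2\le\frac{\det\Gamma_n}{\det\Gamma_{n-1}}\,(\alpha_n-\alpha_{n-1}).
\end{equation}

\emph{Step 2: the shift identity.} Fix $1\le n\le N$ and consider the matrix
\[
  \Lambda_{ik}:=\lambda\delta_{ik}+\sum_{j\le n-1}\angl{w_{j-i}}{w_{j-k}},
  \qquad0\le i,k\le N .
\]
Deleting the row and column of index $0$ leaves $\Gamma_{n-1}$, and
$\alpha_{n-1}$ is the minimum of the quadratic form of $\Lambda$ over vectors
with $q_0=1$. By the Schur complement formula,
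$\det\Lambda=\alpha_{n-1}\det\Gamma_{n-1}$. On the other hand, because $w_j=0$
for $j\le0$, the only nonzero entry in the row of index $N$ is
$\Lambda_{NN}=\lambda$, and $\Lambda_{ik}=(\Gamma_n)_{i+1,k+1}$ for $i,k<N$. So
$\det\Lambda=\lambda\det\Gamma_n$. It follows that
$\det\Gamma_n/\det\Gamma_{n-1}=\alpha_{n-1}/\lambda$.

\emph{Step 3: summation.} By \eqref{eq:increment} and Step 2,
\[
  2\lambda\|r_n\|^2\le2\alpha_{n-1}(\alpha_n-\alpha_{n-1})
   \le\alpha_n^2-\alpha_{n-1}^2 .
\]
Summing over $n$ gives $2\lambda\sum_n\|r_n\|^2\le\alpha_N^2$, which is
\eqref{eq:residual}. \qed

\subsection{Proof of Theorem~\ref{thm:test} (informativity test)}
\label{app:test}

Here and in the proof of Theorem~\ref{thm:main}\,\ref{it:oracle} we use only the
following property of the record:
\begin{equation}\label{eq:causal}
  \parbox{0.8\textwidth}{$w_j-Mu_j$ is a function of $u_1,\dots,u_{j-1}$ and of
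  exogenous variables that are jointly independent of all the signs.}
\end{equation}
By Definition~\ref{def:residual}, $r_j-Mu_j$ has the same property.

Fix $i$, and condition on the exogenous variables and on all signs other than
$u_{1,i},\dots,u_{N,i}$. Then $b_j:=r_j-u_{j,i}M_i$ is a function of
$u_{1,i},\dots,u_{j-1,i}$, and the sums $f_n:=\sum_{j\le n}u_{j,i}b_j$ satisfy
$f_N=N(\widehat M_i-M_i)$. We follow the argument of Pinelis \cite{Pin}.
Convexity of $x\mapsto\cosh\sqrt x$ and the bound
$|\angl fb|\le\|f\|\|b\|$ give
\[
  \tfrac12\bigl(\cosh\|f+b\|+\cosh\|f-b\|\bigr)
  \le\cosh\|f\|\cosh\|b\|\le\e^{\|b\|^2/2}\cosh\|f\| .
\]
Hence $\cosh(s\|f_n\|)\exp(-\frac{s^2}2\sum_{j\le n}\|b_j\|^2)$ is a
supermartingale for each $s>0$. Put $t:=\sqrt{2\log(2m/\delta)}$,
$c:=\sqrt N(\varrho+\|M_i\|)$ and $s:=t/c$. Markov's inequality yields
\[
  \PP\Bigl(\|f_N\|>tc\ \text{ and }\ \sum_j\|b_j\|^2\le c^2\Bigr)
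  \le\frac{\e^{t^2/2}}{\cosh t^2}\le2\e^{-t^2/2}=\frac\delta m .
\]
Suppose that this event does not occur and that the record is informative at
level $\varrho$. Then $\sum_j\|b_j\|^2\le c^2$ by the triangle inequality, so
$D:=\|\widehat M_i-M_i\|\le t(\varrho+\|M_i\|)/\sqrt N$. Also
$\|\widehat M_i\|\le\varrho$ by the Cauchy--Schwarz inequality, so
$\|M_i\|\le\varrho+D$. As $t/\sqrt N\le\frac12$, we conclude that
$D\le4t\varrho/\sqrt N$. A union bound over $i$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:main} (fundamental lemma with noise)}
\label{app:main}

\emph{Step 1: proof of \ref{it:oracle}.} Write $\Pi:=\Pi_N(\ell)$. Taking
expectations in \eqref{eq:residual} with $\lambda=\ell N$ gives
\begin{equation}\label{eq:mean-residual}
  \EE\Bigl(\frac1N\sum_j\|r_j\|^2\Bigr)^{1/2}\le\frac{\Pi}{\sqrt{2\ell}} .
\end{equation}
The statement on informativity follows by Markov's inequality. By
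\eqref{eq:causal}, $(q*w)_j-Mu_j$ is independent of $u_j$, so
\begin{equation}\label{eq:Pi-lower}
  \Pi\ge\ell+\|M\|_\HS^2\ge2\sqrt\ell\,\|M\|_\HS .
\end{equation}
Normalize $\|V\|_\HS=1$ and put $b_j:=r_j-Mu_j$. Then
\[
  N(\widehat M-M)V=\Xi_1+\Xi_2,\qquad
  \Xi_1:=\sum_jb_ju_j^\top V,\qquad \Xi_2:=\sum_jM(u_ju_j^\top-I)V .
\]
For a column $v$ of $V$ we have
$M(u_ju_j^\top-I)v=\sum_{i<k}u_{j,i}u_{j,k}(v_kM_i+v_iM_k)$. The products of
signs are orthonormal, so $\EE\|\Xi_2\|_\HS^2\le2N\|M\|_\HS^2$.

For $\Xi_1$ we use Lenglart's truncation argument \cite{Len}. Given the exogenous
variables and $u_1,\dots,u_{j-1}$, the $j$th term is centered and has second
moment $\|b_j\|^2$. Let $b:=(\sum_j\|b_j\|^2)^{1/2}$ and $t>0$. Keeping only the
terms with $\sum_{k\le j}\|b_k\|^2\le t^2$ gives a martingale whose final value
equals $\Xi_1$ on $\{b\le t\}$ and has second moment at most
$\EE\min\{b,t\}^2$. Thus
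\[
  \PP(\|\Xi_1\|_\HS>t)\le\PP(b>t)+t^{-2}\,\EE\min\{b,t\}^2 ,
\]
and integration over $t$ gives $\EE\|\Xi_1\|_\HS\le3\,\EE b$. By
\eqref{eq:mean-residual}, $\EE b\le\sqrt N(\Pi/\sqrt{2\ell}+\|M\|_\HS)$. Together
with \eqref{eq:Pi-lower}, this yields
\[
  \sqrt N\,\EE\|(\widehat M-M)V\|_\HS
  \le\frac{3\Pi}{\sqrt{2\ell}}+(3+\sqrt2)\|M\|_\HS\le\frac{5\Pi}{\sqrt\ell}.
\]

\emph{Step 2: proof of \ref{it:type}.} Write $w_j=a_j+(0,f_j)$ with
$a_j:=Mu_j+(0,\zeta_j)$ and $f_j:=\sC x_{j-1}$. The $a_j$ are independent and
centered, with second moment $\beta^2:=\|M\|_\HS^2+\EE|\zeta_1|^2$. Hence
$\EE\|(q*a)_j\|^2\le\beta^2\|q\|_{\Ht}^2$. If $K_k$ are the coefficients of
$q(z)\sC(I-z\sS)^{-1}$, then \eqref{eq:sampled} gives
\[
  (q*f)_j=K_{j-1}x_0+\sum_{i=1}^{j-1}K_{j-1-i}(\sB u_i+\xi_i).
\]
These terms are orthogonal in mean square, so
$\EE|(q*f)_j|^2\le\|K_{j-1}\sE_0\|_\HS^2+\sum_k\|K_k[\,\sB\ \ \sE\,]\|_\HS^2$.
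Put $\sD_N:=[\,\sB\ \ \sE\ \ N^{-1/2}\sE_0\,]$ and
$\sG_N:=\sC(I-z\sS)^{-1}\sD_N$. Averaging over $j$ and using Minkowski's
inequality, we obtain for every filter
\begin{equation}\label{eq:Pi-upper}
  \Pi_N(\ell)\le\ell\|q\|_{\Ht}^2
     +\bigl(\beta\|q\|_{\Ht}+\|q\sG_N\|_{\Ht}\bigr)^2 .
\end{equation}
Since $\|q\sG_N\|_{\Ht}\le\|q\sG\|_{\Hi}$, assertion \ref{it:type} follows.

\emph{Step 3: proof of \ref{it:contraction}.} Let
$\gamma:=\|\sC\|_\HS\|\sD_N\|_\HS$, so that $\kappa^2\ge\beta^2+16\gamma^2$. If
$\gamma=0$, take $q=1$ in \eqref{eq:Pi-upper}. Otherwise
Lemma~\ref{lem:contraction} with $t=1$ and Parseval's identity give a filter with
$\|q\|_{\Ht}^2+\|q\sG_N\|_{\Ht}^2/(16\gamma^2)\le\e$. By the Cauchy--Schwarz
inequality, the square in \eqref{eq:Pi-upper} is then at most
$\e(\beta^2+16\gamma^2)$. Hence $\Pi_N(\ell)\le\e(\ell+\kappa^2)$, and
\eqref{eq:main} follows from \ref{it:oracle} because $10\,\e<28$. \qed

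\subsection{Proof of Theorem~\ref{thm:necessity} (optimality)}
\label{app:necessity}

We use two facts on Hardy spaces \cite[Ch.~2]{Dur}. First, let $\rho\ge0$ be
bounded on the unit circle and invariant under conjugation, with $\log\rho$
integrable. Then there is an outer function with real coefficients whose boundary
modulus is $\rho$ and whose value at $0$ is the geometric mean of $\rho$. Second,
the quotient of an $\Ht$ function by an outer function is bounded in the disc by
the essential supremum of its boundary modulus.

Put $\sH:=[\,G\ \ I\,]$. Let $\epsilon_0,\dots,\epsilon_n$ be independent
standard Gaussian vectors in $\R^{m+p}$, and set
\[
  \upsilon_k:=\sum_{i=0}^k\sH_{k-i}\epsilon_i,\qquad
  \iota:=\upsilon_n-\EE[\upsilon_n\mid\upsilon_0,\dots,\upsilon_{n-1}].
\]
Define $\sigma_n^2$ as the largest eigenvalue of the covariance of $\iota$. This
covariance dominates $\sH_0\sH_0^\top\ge I$, so $\sigma_n\ge1$.

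\emph{Step 1: a perturbation that the noise can imitate.} Let $v$ be a unit
eigenvector for $\sigma_n^2$. Write
$\angl v\iota=\sigma_n\sum_{i=0}^n\angl{\varphi_i}{\epsilon_i}$, so that the
polynomial $\varphi(z):=\sum_i\varphi_iz^i$ has $\|\varphi\|_{\Ht}=1$. For
$k\le n$, the $k$th coefficient of $\sH\varphi$ is
$\sigma_n^{-1}\EE[\upsilon_k\angl v\iota]$. It vanishes for $k<n$ and equals
$\sigma_nv$ for $k=n$. Let $o$ be the outer function with boundary modulus
$|\varphi|$. Then $0<o(0)\le1$ by Jensen's inequality, and
$\|\varphi/o\|_{\Hi}\le1$. Let $\Upsilon$ be the $(m+p)\times m$ matrix function
with first column $\varphi/o$ and all other columns zero. Then
\[
  \Delta:=z^{-n}\sH\Upsilon\in\mathcal D_n,\qquad\|\Delta(0)\|_\HS\ge\sigma_n .
\]

\emph{Step 2: proof of \eqref{eq:lower}.} Let $\mathbf T$ be the matrix that maps
the disturbances $(d_k,d_k')_{k=1-n}^N$ to $(\nu_j)_{j=1}^N$. Factor
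$\mathbf T\mathbf T^\top=\mathbf L\mathbf L^\top$ with $\mathbf L$ lower
triangular; it is invertible because $\mathbf T\mathbf T^\top\ge I$. Given
$u_1,\dots,u_N\in[-1,1]^m$, extended by zero, consider the disturbance whose
value at time $k$ is $(\Upsilon*u)_{k+n}$. Its squared norm is at most
$\sum_ju_{j,1}^2\le N$, and $\mathbf T$ maps it to $((\Delta*u)_j)_{j=1}^N$.
Since $\mathbf L^{-1}\mathbf T$ has orthonormal rows,
\begin{equation}\label{eq:mask}
  |\mathbf L^{-1}(\Delta*u)|^2\le N\qquad\text{for every such input sequence.}
\end{equation}

Fix an input strategy, and let $\PP_s$ be the law of the data and the random seed
under the plant $G+s\Delta$. Given the seed, $y\mapsto y':=\mathbf L^{-1}(y-G*u)$
is a causal bijection that does not depend on $s$. Under $\PP_s$ and given the
past, $y_j'$ is Gaussian with identity covariance and mean
$s(\mathbf L^{-1}(\Delta*u))_j$. The chain rule for the Kullback--Leibler
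divergence and \eqref{eq:mask} give $\mathrm{KL}(\PP_0\|\PP_s)\le s^2N/2$. Take
$s=N^{-1/2}$, so that $s\Delta\in\mathcal D_n$. By Pinsker's inequality the total
variation distance is at most $\sqrt{\mathrm{KL}/2}\le\frac12$. As in Le Cam's
two-point method \cite[Ch.~2]{Tsy}, the triangle inequality shows that the risks
of any estimator under the two plants add up to at least
\[
  s\|\Delta(0)\|_\HS\int\min\{\mathrm d\PP_0,\mathrm d\PP_s\}
  \ge\frac{\sigma_n}{2\sqrt N}.
\]
This proves \eqref{eq:lower}.

\emph{Step 3: \ref{it:n-any} implies \ref{it:n-type}.} By \eqref{eq:lower},
$\sigma:=\sup_n\sigma_n<\infty$. Write
$\iota=\sum_{k=0}^nQ^{(n)}_k\upsilon_{n-k}$ with $Q_0^{(n)}=I$. Then
$\sum_{k\le n}\|(Q^{(n)}\sH)_k\|_\HS^2=\EE|\iota|^2\le p\sigma^2$. As
$Q^{(n)}\sH=[\,Q^{(n)}G\ \ Q^{(n)}\,]$, a subsequence of $(Q^{(n)})$ converges
coefficientwise to a series $Q$ with $Q(0)=I$ and $Q\sH\in\Ht$. Let $\phi$ be the
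outer function with boundary modulus $(1+\|Q\sH\|_\HS)^{-1}$. Then $\phi Q$ and
$\phi QG$ lie in $\Hi$. Hence $q:=\phi(0)^{-p}\det(\phi Q)$ is a bounded filter,
and $qG=\phi(0)^{-p}\operatorname{adj}(\phi Q)\,\phi QG\in\Hi$.

\emph{Step 4: \ref{it:n-type} implies \ref{it:n-ours}.} Let $q\in\Hi$ be a filter
with $qG\in\Hi$, and put $c:=\|q\sH\|_{\Ht}$. Every $\Delta\in\mathcal D_n$
satisfies $\|q\Delta\|_{\Ht}\le c$, so $\|q(G+\Delta)\|_{\Ht}\le2c$. For
$1\le k\le n$, the early disturbance $d_{1-k}$ acts on the record through the
series $G^{[k]}:=z^{-k}(G-\sum_{i<k}G_iz^i)$, and $qG^{[k]}\in\Hi$. Adding the
contributions of the signs, the later disturbances and the early ones, we find
\[
  \Pi_N(\ell)\le(\ell+\|\Phi\|_\HS^2)\|q\|_{\Ht}^2+4c^2+c^2
     +\frac1N\sum_{k=1}^n\|qG^{[k]}\|_{\Ht}^2 .
\]
This bound does not depend on $\Delta$, and its limit as $N\to\infty$ does not
depend on $n$. The perturbed record satisfies \eqref{eq:causal} with $F$ replaced
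by $F+\Delta(0)$, so Theorem~\ref{thm:main}\,\ref{it:oracle} gives
\ref{it:n-ours}. Finally, \ref{it:n-ours} implies \ref{it:n-any} by the
definition of $\mathcal R_{n,N}$. \qed

\subsection{Verification of Example~\ref{ex:halfline} (unstable heat equation on
the half-line)}\label{app:halfline}

The cosine transform turns $A$ into multiplication by $1-k^2$ on $L^2(0,\infty)$,
and $b$ into a multiple of $\sin(k)/k$, which is nonzero almost everywhere. So
$S$ is analytic. If $\angl{S(t)b}{x}=0$ on an interval, then this holds for all
$t>0$, and uniqueness of the Laplace transform gives $x=0$. This is approximate
controllability.

We have $\sB=\int_0^TS(t)b\dd t$ and $\sC=\sB^\star$. Hence
$G(1/s)=F+\int(s-s')^{-1}\dd\mu(s')$, where $\mu$ is the spectral measure of
$\sS$ at $\sB$. This measure has a density that is positive almost everywhere on
$(0,\e^T)$. By Fatou's theorem on Poisson integrals, the boundary values of
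$G(1/s)$ from the upper half-plane have nonzero imaginary part for almost every
$s\in(1,\e^T)$. If $G$ were of bounded type, it would extend meromorphically to
the disc with real values on the real axis, which is a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:kalman} (regulation from the current
state)}\label{app:kalman}

Write $y=G*u+\nu+f$, where $f_j:=\sC\sS^{j-1}x_0$ and
$\nu_j:=\zeta_j+\sum_{i<j}\sC\sS^{j-1-i}\xi_i$. Let
$\iota_j:=\nu_j-\EE[\nu_j\mid\nu_1,\dots,\nu_{j-1}]$ and
$\tau_j:=\EE|\iota_j|^2$. Since the noise is Gaussian and $\Phi$ is injective,
\begin{equation}\label{eq:innovation}
  y_j-\pi_j=Fu_j+\iota_j\quad\text{is centered and independent of }
  (x_0,w_1,\dots,w_{j-1}).
\end{equation}
Its second moment is $c_j:=\|F\|_\HS^2+\tau_j$.

\emph{Step 1: a nearly optimal time-invariant predictor.} Let $\Sigma$ be the
covariance of $(\xi_1,\zeta_1)$ and put
$\sH(z):=[\,z\sC(I-z\sS)^{-1}\ \ I\,]\Sigma^{1/2}$. For every $p\times p$ matrix
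series $Q$,
\[
  \EE|(Q*\nu)_j|^2=\sum_{k<j}\|(Q\sH)_k\|_\HS^2
  \ge\mu\sum_{k<j}\|Q_k\|_\HS^2 ,
\]
where $\mu>0$ is a lower bound for the conditional covariance of $\zeta_1$ given
$\xi_1$. The minimum of the left-hand side under the constraint $Q_0=I$ is
$\tau_j$. Thus $(\tau_j)$ is positive and nondecreasing. It is bounded, as one
sees by taking $Q=qI$ with $q,q\sG\in\Hi$. Let $\tau$ be its limit and
$c_\infty:=\|F\|_\HS^2+\tau$. A coefficientwise limit point of the minimizers
gives $Q\in\Ht$ with $Q_0=I$ and $\|Q\sH\|_{\Ht}^2\le\tau$.

Fix $\eps>0$ and a filter $q$ with $\|q\|_{\Hi}\le1+\eps$ and $q\sG\in\Hi$. Then
$qQ$ and $qQG$ lie in $\Ht$, and
\[
  (qQ)*y-(qQG-F)*u=Fu+(qQ)*\nu+(qQ)*f .
\]
At time $j$, the left-hand side has the form
$y_j-\sum_{k\ge1}\Theta_kw_{j-k}$ with $\sum_k\|\Theta_k\|_\HS^2<\infty$. The
three terms on the right are orthogonal in mean square, and
$\sum_{j\ge1}\EE|((qQ)*f)_j|^2\le\|Q\|_{\Ht}^2\|q\sG\|_{\Hi}^2$. Hence
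\begin{equation}\label{eq:comparator}
  \sum_{j=1}^N\EE\Bigl|y_j-\sum_{k\ge1}\Theta_kw_{j-k}\Bigr|^2
  \le(1+\eps)^2c_\infty N+O(1).
\end{equation}

\emph{Step 2: weighted prediction errors.} This step is a form of the ridge
regression identity of \cite{ZK}. Let $\mathbf e_j$ be the standard basis of
$\R^N$, and apply the Gram--Schmidt process, without normalization, to the
vectors
\[
  \psi_j:=\bigl(\mathbf e_j,(\sqrt{\omega_k}\,w_{j-k})_{k=1}^N\bigr)
  \in\R^N\times H^N .
\]
The result is $\psi_j^\perp=\psi_j-\sum_{i<j}g_i\psi_i$ with $g$ as in
\eqref{eq:predictor}. The number $s_j:=\|\psi_j^\perp\|^2\ge1$ depends only on
$w_1,\dots,w_{j-1}$. Define a linear map $\Xi:\R^N\times H^N\to\R^p$ by
\[
  \Xi\bigl(a,(b_k)_k\bigr):=\sum_ja_j\Bigl(y_j-\sum_k\Theta_kw_{j-k}\Bigr)
     +\sum_k\omega_k^{-1/2}\Theta_kb_k .
\]
Then $\Xi\psi_j=y_j$, and so $\Xi\psi_j^\perp=y_j-\widehat\pi_j$. Bessel's
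inequality gives
\[
  \sum_j\frac{|y_j-\widehat\pi_j|^2}{s_j}\le\|\Xi\|_\HS^2
  =\sum_j\Bigl|y_j-\sum_k\Theta_kw_{j-k}\Bigr|^2
     +\sum_{k\le N}\frac{\|\Theta_k\|_\HS^2}{\omega_k}.
\]
For fixed $\ell$, the last sum is
$O(1)+\ell N\sum_{\sqrt N<k\le N}\|\Theta_k\|_\HS^2=o(N)$. We take expectations
and use \eqref{eq:innovation} and \eqref{eq:comparator}. Since $\eps$ is
arbitrary,
\begin{equation}\label{eq:weighted}
  \limsup_{N\to\infty}\frac1N\sum_j
   \EE\,\frac{|\widehat\pi_j-\pi_j|^2+c_j}{s_j}\le c_\infty .
\end{equation}

\emph{Step 3: the weights.} Let $\lambda=\ell N\ge1$. In an orthonormal basis of
$H$, let $Z$ be the matrix with rows $(w_{j-1},\dots,w_{j-N})$, and let $\Omega$
be the block diagonal matrix with blocks $\omega_kI_{m+p}$. Since
$\Omega^{-1}\le\lambda I$,
\[
  \prod_js_j=\det(I+Z\Omega Z^\top)=\det\Omega\,\det(\Omega^{-1}+Z^\top Z)
  \le\lambda^{(m+p)\sqrt N}\det(I+\lambda^{-1}ZZ^\top).
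\]
The last determinant is the product of the numbers $s_j$ that correspond to the
constant weights $\omega_k=1/\lambda$. The substitution $\theta_i=g_{j-i}$ shows
that these numbers are $\alpha_{j-1}/\lambda\le\alpha_N/\lambda$, in the notation
\eqref{eq:alpha}. Since $\EE\alpha_N\le N\Pi_N(\ell)$, Jensen's inequality gives
\begin{equation}\label{eq:logdet}
  \limsup_{N\to\infty}\frac1N\sum_j\EE\log s_j
  \le\vartheta(\ell):=\log\frac{\sup_N\Pi_N(\ell)}\ell .
\end{equation}
By \eqref{eq:Pi-upper} and the Smirnov property, $\vartheta(\ell)\to0$ as
$\ell\to\infty$.

\emph{Step 4: conclusion.} For $s\ge1$ and $a\ge0$ we have $1/s\ge1-\log s$ and
$\min\{1,a\}\le a/s+\log s$. Since $c_j\uparrow c_\infty$, the bounds
\eqref{eq:weighted} and \eqref{eq:logdet} show that the upper limit in
\eqref{eq:kalman} is at most $(1+c_\infty)\vartheta(\ell)$. This proves
\eqref{eq:kalman}.

Finally, $J_j(v)=|\pi_j+Fv|^2+\tau_j+\angl v{Rv}$. Its minimizer is
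$-\mathcal K(F)\pi_j$, where $\mathcal K(F):=(R+F^\top F)^{-1}F^\top$ depends
continuously on $F$. Its minimum is
$\angl{\pi_j}{(I+FR^{-1}F^\top)^{-1}\pi_j}+\tau_j$, which is at least a fixed
positive multiple of $1+|\pi_j|^2$. As
$\widehat v_j=-\mathcal K(\widehat F^{(j)})\widehat\pi_j$, there is a constant
$c$, independent of $j$, $N$ and $\ell$, such that
\[
  \frac{J_j(\widehat v_j)}{\min J_j}-1
  \le c\Bigl(\|\mathcal K(\widehat F^{(j)})\|\,|\widehat\pi_j-\pi_j|
     +\|\mathcal K(\widehat F^{(j)})-\mathcal K(F)\|\Bigr)^2 .
\]
For each fixed $\ell$, Theorem~\ref{thm:main} gives $\widehat F^{(j)}\to F$ in
probability as $j\to\infty$. Hence \eqref{eq:ratio} follows from
\eqref{eq:kalman} and Markov's inequality. \qed

\subsection{Proof of Theorem~\ref{thm:lqr} (input--output regulator)}
\label{app:lqr}

\emph{Step 1: the input--output map.} We have $\|\Phi\|_\HS^2=T\dim U$, so
$\|M\|_\HS$ and $\|\sB\|_\HS$ are bounded uniformly in $h$. The quantities $m$,
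$p$ and $\|\sC\|_\HS^2$ are $O(1/h)$. Proposition~\ref{prop:type} and
\eqref{eq:Pi-upper} give $\Pi_N(1/h)=O(1/h)$, and
Theorem~\ref{thm:main}\,\ref{it:oracle} with $V=I$ gives
$\EE\|\widehat F-F\|_\HS=O(h^{-1}N^{-1/2})$. Since
$h^{-1}\Psi^\star F\Phi^\star=P_h\cF_TP_h$ and $\|\Phi\|=\sqrt h$,
\[
  \EE\|\widehat\cF-\cF_T\|\le\delta_h+O\bigl((Nh^3)^{-1/2}\bigr)=O(\eta).
\]
The event $\{\|\widehat\cF-\cF_T\|\le a\eta\}$ therefore has probability
$1-O(1/a)$, uniformly in $N$. It suffices to argue on this event for fixed $a$.
Below, $c$ denotes constants that do not depend on $N$.

\emph{Step 2: the free response.} Time invariance gives
$\cF^{0c}=\cO_{T_0}L_{T_c}$, $\cF^{1c}=\cO_{T_1}S(T_0)L_{T_c}$ and
$y_\ini=\cO_{T_0}x_\ini+\cF^{00}u_\ini$. Put
\[
  \mathcal E(v):=\|\cO_{T_0}(L_{T_c}v-x_\ini)\|+\eta\|v\|,\qquad
  \widehat{\mathcal E}(v):=\|\widehat\cF^{0c}v+\widehat\cF^{00}u_\ini
     -\widetilde y_\ini\|+\eta\|v\| .
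\]
These two functions differ by at most $a\eta\|v\|+c\eta$. So each is bounded by
$1+a$ times the other, plus $c\eta$. Moreover
$\widehat{\mathcal E}(\widehat v)\le\sqrt2\inf\widehat{\mathcal E}$, and hence
\begin{equation}\label{eq:tikhonov}
  \mathcal E(\widehat v)\le c\,(\inf\mathcal E+\eta).
\end{equation}
Here $\inf\mathcal E\to0$ if $x_\ini\in\overline{\im L_{T_c}}$, and
$\inf\mathcal E\le\eta\|v_0\|$ if $x_\ini=L_{T_c}v_0$. The true and the estimated
free responses on the last interval are
$f:=\cO_{T_1}S(T_0)x_\ini+\cF^{10}u_\ini$ and
$\widehat f:=\widehat\cF^{1c}\widehat v+\widehat\cF^{10}u_\ini$. They satisfy
\begin{equation}\label{eq:free}
  \|\widehat f-f\|\le\|\cO_{T_1}S(T_0)(L_{T_c}\widehat v-x_\ini)\|
     +a\eta\|\widehat v\|+c\eta .
\end{equation}
Under \eqref{eq:lag}, the right-hand side is at most $c(\inf\mathcal E+\eta)$. It
therefore tends to zero in case \ref{it:lqr-b}, and it is $O(\eta)$ if in
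addition $x_\ini\in\im L_{T_c}$.

In case \ref{it:lqr-a}, write $x_\ini=L_{T_c}v_0$. By \eqref{eq:tikhonov},
$\|\widehat v\|\le c$ and $\|\cF^{0c}(\widehat v-v_0)\|\le c\eta$. The first term
in \eqref{eq:free} is thus at most
\[
  \sup\bigl\{\|\cF^{1c}v\|:\ \|v\|\le c,\ \|\cF^{0c}v\|\le c\eta\bigr\}.
\]
This supremum tends to zero with $\eta$. Indeed, any sequence of admissible $v$
with $\eta\to0$ has a weakly convergent subsequence, whose limit lies in
$\ker\cF^{0c}\subseteq\ker\cF^{1c}$, and $\cF^{1c}$ is compact. So
$\widehat f\to f$ in this case as well.

\emph{Step 3: the control.} We have
$u^{\rm opt}=-(R+(\cF^{11})^\star\cF^{11})^{-1}(\cF^{11})^\star f$, and
$\widehat u$ is given by the same formula with $\widehat\cF^{11}$ and
$\widehat f$. As $R$ is coercive, the formula is locally Lipschitz, so
$\|\widehat u-u^{\rm opt}\|\le c(\eta+\|\widehat f-f\|)$. Since $J$ is quadratic
with minimizer $u^{\rm opt}$, we also have
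$J(\widehat u)-J(u^{\rm opt})\le c\|\widehat u-u^{\rm opt}\|^2$. \qed

\end{document}
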